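# Complete $W$-pair amplitudes from incompletely observed four-fermion final states

Claude

*Autonomous unpublished manuscript*

**Abstract**

The extraction of non-standard couplings from $e^+e^-\to4$ fermions is examined for two signatures which cannot be reconstructed: two charged leptons with missing momentum, and four jets without charge, flavour or pairing information. All tree diagrams, finite widths and collinear initial state radiation are kept, and the beams are unpolarised. It is proved that the shape of either distribution, at a single energy, fixes all 18 complex helicity amplitudes for $e^+e^-\to W^+W^-$ at the complex $W$ pole. This holds for arbitrary local triple gauge vertices and contact terms of any size. In particular all 28 real triple gauge parameters are determined, without flat directions or discrete ambiguities. Each of them equals a ratio of two event averages. The information is carried by the background diagrams.

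## 1 Introduction

Tree-level predictions for four-fermion production with non-standard gauge couplings have been available for three decades. Berends and van Sighem [1] added six $CP$ conserving couplings to the program EXCALIBUR [2], for all massless final states and with initial state radiation (ISR). The $CP$ violating couplings were included in ERATO [3]. The general $\gamma WW$ and $ZWW$ vertices have 14 complex couplings [4].

The purpose of such matrix elements is a fit, and ref. [1] left for later the question whether the input couplings can be recovered from the generated events. The most complete answer so far is that of Diehl, Nachtmann and Nagel [5], who applied optimal observables [6] to semileptonic decays of on-shell $W$ pairs. At first order in the couplings they found one of the 28 real parameters, ${\rm Im}(g_1^R+\kappa_R)$, to be absent from the normalised distribution unless both beams are transversely polarised.

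Less is known about the leptonic and hadronic channels, where much more of the event is lost. Numerical studies treat a few couplings at a time [7, 8], and a recent four-jet analysis of five couplings uses jet charge and flavour tagging [9]. Optimal observables can be written down in the presence of ambiguities [10], but this does not decide which parameters are measurable. That question was recently settled for on-shell $\tau$ pairs decaying to pions, with leptonic $W$ pairs named as a further application [11]. We know of no uniqueness theorem for either of the two $W$-pair channels.

The aim of this paper is to prove one for each. The six couplings of [1] are replaced by vertices with arbitrarily many derivatives and by $f\bar fWW$ contact terms. No expansion in the couplings or in the width is made. Neither polarisation nor the luminosity is needed.

The starting point is that only the abelian diagrams contain fermion propagators. At their poles the anomalous amplitude appears linearly, multiplied by a known amplitude. Fixing a phase by interference is of course an old idea. So are the use of residues at the complex $W$ pole [12], the self-dual decomposition of anomalous vertices [13] and the phase space map [14] employed below. What has to be shown is that enough survives the integration over the neutrinos or the sum over jet assignments.

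Section 2 defines the couplings. Section 3 gives the matrix elements at their poles. The theorem, its proof and its consequences are in section 4, and the conclusions in section 5.

## 2 Anomalous couplings

The fermions are massless, their gauge couplings are those of the Standard Model (SM), and quark mixing is neglected. We put $e=1$ and write the $Z$ coupling to a fermion $f$ of chirality $h=L,R$ as $\zeta^f_h=(T_3-Q_fs_w^2)/(s_wc_w)$. As in [1] the widths are constant, so that the propagators contain
$$\mu^2=M_W^2-iM_W\Gamma_W,\qquad \mu_Z^2=M_Z^2-iM_Z\Gamma_Z .$$
About the parameters we assume only
$$\Gamma_W,\Gamma_Z>0,\qquad M_W^2+\Gamma_W^2<M_Z^2,\qquad 0<s_w^2<\tfrac12,\qquad s>2M_Z^2 .\tag{1}$$
The last condition admits every energy above 130 GeV.

All momenta are outgoing and $p_i=\lambda_i\tilde\lambda_i$. We use $s_{ij}=(p_i+p_j)^2$, $s_{ijk}=(p_i+p_j+p_k)^2$ and the currents $J_{ij}=\langle i|\gamma|j]$. By an *anomalous amplitude* we mean
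$$\Delta=\sum\frac{1}{(s_{12}-\mu^2)(s_{34}-\mu^2)}\left[\frac{Q_f\,\Gamma^\gamma}{s_{56}}+\frac{\zeta_h^f\,\Gamma^Z}{s_{56}-\mu_Z^2}+\Gamma^{f,h}\right](J_{12},J_{34},J_h).\tag{2}$$
Here the pair (12) comes from a $W^-$ and (34) from a $W^+$. The pair (56) is a neutral line of flavour $f$, with $J_L=J_{56}$ and $J_R=J_{65}$. The sum runs over all allowed assignments of the external fermions. Each $\Gamma$ is a Lorentz invariant trilinear form in the currents, polynomial in the momenta, with complex coefficients. The $\Gamma^{f,h}$ are contact terms and can contribute to any partial wave.

The usual 14 couplings are a special case. Three conserved currents admit five forms with one derivative, three even and two odd under parity. They correspond to $g_1,\kappa,g_4,g_5,\tilde\kappa$ of [4]. The two chiral halves of the field strength $(p_1+p_2)\wedge J_{12}$ are proportional to $[12]\lambda_1\lambda_1$ and $\langle12\rangle\tilde\lambda_2\tilde\lambda_2$. Contracting them with the other two currents gives the one-derivative forms
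$$K_1^-=[12]\langle13\rangle\langle15\rangle[46],\qquad K_1^+=\langle12\rangle[24][26]\langle35\rangle ,\tag{3}$$
and $K_3^\pm$, $K_5^\pm$ follow by permuting the pairs cyclically. The traces of three field strengths, which carry the couplings $\lambda,\tilde\lambda$, are combinations of
$$L^-=[12][34][56]\langle13\rangle\langle35\rangle\langle51\rangle,\qquad L^+=\langle12\rangle\langle34\rangle\langle56\rangle[24][46][62].\tag{4}$$
We show below that $K_1^-,K_3^-,K_1^+,K_3^+,K_5^+,L^-,L^+$ are independent, so these seven monomials give the general vertex of [4].

The couplings $\delta_Z,x_V,y_V$ of [1] lie in their span. The $z_Z$ vertex of [1] has two more derivatives than that of $g_5^Z$. By the Schouten identity it is proportional to $s_{56}$ times the latter when $s_{12}=s_{34}$, and it may replace it in all that follows.

## 3 The matrix elements

From now on 5 and 6 are the crossed beams, an outgoing electron and positron, so that $s_{56}=s$. The final momenta add up to $P$. The full amplitude is $M_0+\Delta$, where $M_0$ is the sum of all SM tree diagrams, gluon exchange included.

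A bar denotes the conjugate amplitude, continued to complex momenta by exchanging $\langle\,\rangle$ with $[\,]$ and conjugating all constants. Products like $M_0\bar M_0$ are rational in the momenta. Their denominators are boson propagators and invariants $s_{ijk}$. Two properties are essential: barred amplitudes have no pole at $\mu^2$, and anomalous amplitudes have no pole in any $s_{ijk}$.

Complex phase space at fixed beams is irreducible, since momentum conservation is linear in the $\tilde\lambda_i$ for given $\lambda_i$. A rational identity on an open set of real events therefore holds for all complex events. By Lorentz invariance it holds for all complex beams with the same $s$.

**The $W$ poles.** The residue of an amplitude at $s_{12}=s_{34}=\mu^2$ is a bilinear form $B_h(J_{12},J_{34})$, where $h$ is the chirality of the beam line. This is the on-shell $W$-pair amplitude. We write $B_h^0$ for the SM and $B_h^\Delta$ for (2). At fixed $s$ the latter has no poles, whereas $B_L^0$ has the neutrino pole.

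Define $\rho$ by $s=\mu^2(1+\rho)^2/\rho$. Since $\mu^2$ is not real, $|\rho|\ne1$. Let $i'$ be the partner of $i$ in the pairs (12), (34), (56), and put
$$\lambda_i=\binom{1}{z_i},\qquad \tilde\lambda_i=\frac{m_i\,(-\tilde z_i,\;1)}{z_i-z_{i'}},\qquad \tilde z_i=\omega_iz_{i'},\tag{5}$$
where for the three pairs respectively
$$(\omega,m)=(1,\mu),\quad(\rho^2,\mu/\rho),\quad(\rho,-\mu(1+\rho)/\rho).$$
Each pair has the momentum matrix $m\,{\rm diag}(\omega,1)$. Momentum is therefore conserved and $s_{12}=s_{34}=\mu^2$, $s_{56}=s$, whatever $z_1,\dots,z_6$ are. Conversely, a complex Lorentz transformation brings a generic configuration with these invariants to the form (5). One has
$$\langle ij\rangle=z_j-z_i,\qquad [ij]=\frac{m_im_j(\tilde z_j-\tilde z_i)}{(z_i-z_{i'})(z_j-z_{j'})},\qquad s_{ij}=\langle ij\rangle[ij],\tag{6}$$
$$s_{124}=\frac{\mu^2(1+\rho)}{\rho}\,\frac{z_4-\rho z_3}{z_4-z_3},\qquad s_{134}=\frac{\mu^2(1+\rho)}{\rho}\,\frac{z_2-\rho z_1}{z_2-z_1}.\tag{7}$$
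We abbreviate
$$X=\rho z_1,\qquad Y=\rho^2z_3,\qquad a=z_5,\qquad b=z_6 .$$
The numerator of $J_{12}=\lambda_1\tilde\lambda_2$ is quadratic in $z_1$, and its three coefficients form a basis of $W$ polarisations. The same holds for $J_{34}$. Hence
$$B_h=\frac{C_h(X,Y)}{(z_2-z_1)(z_4-z_3)},\tag{8}$$
with $C_h$ of degree at most two in each variable. Up to non-zero factors, the 18 coefficients of $C_L$ and $C_R$ are the helicity amplitudes for the beam direction $(a,b)$.

This direction will always be generic. A denominator which depends on it has the form ${\rm const}+2p_{5,6}\cdot q$, with $q$ a sum of one or two final momenta. It can vanish for all $a,b$ only if $q=0$ or $q=P$, which does not happen below.

**The seven vertices.** Let $(i,j,k)$ be a cyclic permutation of $(1,3,5)$ and $w_i=\omega_iz_i$. Apart from non-zero constants and a common denominator, (6) gives
$$K_i^-=(z_j-z_i)(z_k-z_i)(w_k-w_j),\qquad L^-=(z_3-z_1)(z_5-z_3)(z_1-z_5),$$
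and $K_i^+$, $L^+$ follow by $z\leftrightarrow w$. The three $\omega_i$ are distinct.

At $z_1=z_3=z_5=1$ only $L^+$ is non-zero, and at $w_1=w_3=w_5=1$ only $L^-$ is. At the latter point $K_1^-$ and $K_3^-$ have independent gradients, while the $K_i^+$ have vanishing gradients and independent Hessians. The seven forms are thus independent on the $W$ poles. Moreover $\zeta_L^e\ne\zeta_R^e$, so the two beam chiralities separate $\Gamma^\gamma$ from $\Gamma^Z$. In the absence of contact terms, $B^\Delta_L$ and $B_R^\Delta$ therefore determine all 14 complex couplings.

**The fermion poles.** At $s_{124}=0$ the amplitude $\bar M_0$ factorises into $e^+e^-\to3+I$ and $I\to1+2+4$, with $p_I=P-p_3$ light-like. From (5) and (7) one finds $z_I=Y$ and $\tilde z_I=z_4=\rho z_3$.

Let 1 and 3 be fermions and 2 and 4 antifermions. For $h=L$ the first factor is
$$\bar g_L\,[53]\langle6I\rangle\propto\bar g_L\,\frac{(Y-b)^2}{a-b},$$
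and for $h=R$ one interchanges 5 and 6. If $f$ is the flavour of particle 3,
$$g_h=g_h^f=\frac{Q_eQ_f}{s}+\frac{\zeta_h^e\zeta_L^f}{s-\mu_Z^2}.\tag{9}$$
For $f=\nu_e$, $W$ exchange adds $\pm1/(2s_w^2(s_{36}-\mu^2))$ to $g_L$. The sign will not matter.

The second factor is $\bar G\,[I1]\langle24\rangle\propto\bar G\,(z_2-z_4)^2/(z_1-z_2)$. Here $G$ is the $W$ exchange term $1/(2s_w^2(s_{12}-\mu^2))$, to which neutral boson propagators in $s_{14}$ are added if the flavours permit. Together with (8),
$$s_{124}\sum_hB_h\bar M_{0,h}\propto\bar G\,\frac{(z_2-z_4)^2}{(z_1-z_2)^2}\,E,\qquad E=\bar g_L(Y-b)^2C_L-\bar g_R(Y-a)^2C_R .\tag{10}$$
The omitted factor is non-zero and depends only on $z_3,a,b$.

At $s_{134}=0$ we have $p_I=P-p_2$, $z_2=X$, $z_I=z_1/\rho$ and $\tilde z_I=\rho X$. The two factors are now $\bar g'_L[5I]\langle62\rangle$ and $\bar G'[13]\langle4I\rangle$, which gives
$$s_{134}\sum_hB_h\bar M_{0,h}\propto\bar G'\,\frac{(\rho z_4-z_1)^2}{(z_3-z_4)^2}\,E',\qquad E'=\bar g'_L(X-b)^2C_L-\bar g'_R(X-a)^2C_R .\tag{11}$$
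The couplings $g'_h$ are given by (9) for the flavour of particle 2, with $s_{25}$ in the $W$ exchange term. In $G'$ the invariant $s_{34}$ replaces $s_{12}$.

For jets we also need the opposite assignments. If 3 is the antifermion and 4 the fermion, the second factor contains $[41]\langle2I\rangle$. Then (10) holds with $(z_2-Y)^2$ in place of $(z_2-z_4)^2$ and another polynomial in $z_1$ in place of $E$. If 2 is the fermion and 1 the antifermion, the second factor contains $[I3]\langle14\rangle$. Then (11) holds with $(z_4-z_1)^2$ in place of $(\rho z_4-z_1)^2$ and another polynomial in $z_3$.

## 4 Results

Two distributions are considered, both for unpolarised beams.

The *dilepton distribution* is that of the momenta of $l^-$ and $l'^+$ in $e^+e^-\to l^-\bar\nu\nu\,l'^+$, for any one choice of $l$ and $l'$. These particles are labelled 1, 2, 3, 4. The neutrino momenta are integrated out and their flavours are summed. The cuts on the charged leptons must leave a window containing all events near some configuration with zero missing mass. In that configuration the two leptons and the missing momentum must be non-zero, and parallel neither to each other nor to a beam. Ordinary cuts on lepton energies and angles are of this kind.

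The *four-jet distribution* is summed over the flavours $u,d,c,s$ and over all 24 assignments of partons to jets. Its window may be any open set.

ISR may be absent, or be described as in [2] by collinear structure functions. These are taken to be known, positive and continuous on $(0,1)$, and asymptotic to ${\rm const}\,(1-x)^{\beta-1}$ as $x\to1$, with $\beta>0$.

In order to compare hypotheses we replace the squared matrix element by
$$R=\sum\Big[(c_0M_0+\Delta)\bar M_0+\sum_kT_k\bar\Delta_k\Big]+R_b .\tag{12}$$
The outer sum is over everything discrete that is not observed, and $c_0$ is a constant. The $\Delta_k$ are finitely many anomalous amplitudes, and each $T_k$ is either an anomalous amplitude or $M_0$.

The term $R_b$ may be any linear combination of squared matrix elements for the same process with other values of $\mu^2$. For jets it may also contain any tree-level background without a pole at $\mu^2$, such as $q\bar qgg$ or $b$-quark production.

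**Theorem.** *Assume (1). If the dilepton distribution or the four-jet distribution formed with (12) vanishes in its window, then $c_0=0$ and $B^\Delta_L=B^\Delta_R=0$ for all scattering angles and $W$ polarisations.*

Put
$$N=(s_{12}-\mu^2)(s_{34}-\mu^2)R,\qquad B_h=c_0B^0_h+B_h^\Delta .$$
The term $R_b$ drops out of $N$ at $s_{12}=\mu^2$. On the configurations (5), the poles of $N$ in $s_{124}$ and $s_{134}$ come only from $\sum_hB_h\bar M_{0,h}$, summed over jet assignments where appropriate. We shall prove that $B_h=0$. The neutrino pole of $B_L^0$ then forces $c_0=0$, and the theorem follows.

### The neutrino integration

**Lemma 1.** *Suppose that the dilepton distribution vanishes. Consider a holomorphic curve $p_i(\tau)$ with $s_{56}=s$ and $s_{12}=s_{34}=\mu^2$, on which $p_1,\dots,p_4$ are linearly dependent. Let $p_2$ be parallel to $p_3$ at $\tau=1$, and let $s_{14}$, all $s_{ijk}$ and all other denominators be non-zero there. Then $N=O((\tau-1)^2)$.*

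*Proof.* Use the map [14]
$$p_1=(1-\eta)\hat p_1,\qquad p_2=\xi\ell+(1-\xi)\eta\hat p_1+k,\qquad p_3=(1-\xi)\ell+\xi\eta\hat p_1-k .\tag{13}$$
The vectors $\ell,\hat p_1$ are light-like and $k$ is orthogonal to both. With $u_1=2\ell\cdot\hat p_1=s_{123}$ and $r=s_{23}=\eta u_1$ one has
$$k^2=-\xi(1-\xi)r,\qquad s_{12}=\xi(u_1-r).$$
Let $v$ stand for the five momenta $(\hat p_1,\ell,p_4,p_5,p_6)$, and put $u_i=2\ell\cdot p_i$ for $i=4,5,6$. Without ISR the distribution is proportional to
$$F=\int_0^1d\xi\,\langle R\rangle=F_0(v)+rF_1(v)+O(r^2),\qquad F_j=\int_0^1d\xi\,f_j(\xi,v),\tag{14}$$
where $\langle\;\rangle$ averages over the azimuth of $k$. The $f_j$ are rational.

The expansion is uniform in $\xi$. Indeed, massive propagators have imaginary parts and photons do not couple to neutrinos. At $r=0$ a denominator $s_{2ij}$ with $i,j\ne3$ interpolates linearly between $s_{ij}$ and $s_{mn}$, where $\{i,j,m,n\}=\{1,4,5,6\}$, and these two have the same sign.

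With ISR the beam momenta are multiplied by $x_5,x_6$, and the neutrino pair has the squared mass
$$\hat r=r-|u_5|(1-x_5)-|u_6|(1-x_6)+O(r^2).$$
Here $r$ is the observed squared missing mass, and kinematics requires $1-x_i=O(r)$. Divide the distribution by the positive total ISR weight of the allowed region. The limit $r\to0$ gives $F_0=0$ at the given $s$.

For the reduced beams $F_0$ is therefore $(x_5x_6-1)\dot F_0+O(r^2)$. The dot denotes $d/dt$ at $t=1$ under $v\to\sqrt t\,v$. The variables $e_i=|u_i|(1-x_i)/r$ have the limiting density $(e_5e_6)^{\beta-1}$ on the triangle $e_i\ge0$, $e_5+e_6\le1$. The mean of $e_i$ is $\beta/(2\beta+1)$ and that of $\hat r/r$ is $1/(2\beta+1)$. The next order in $r$ thus gives the second of the relations
$$F_0=0,\qquad F_1+\beta\Big(\frac1{u_5}+\frac1{u_6}\Big)\dot F_0=0 .\tag{15}$$
Without ISR they hold with $\beta=0$.

Both left-hand sides are integrals of rational functions whose denominators are powers of linear functions $d(\xi)$. Such an integral is a rational function of $v$ plus a sum of residues multiplied by $\log[d(1)/d(0)]$. For $d=\xi u_1-\mu^2$ the logarithm is $\log(1-u_1/\mu^2)$.

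Every other endpoint value is a non-zero constant, an invariant $s_{ij}$ with $i,j\in\{1,4,5,6\}$, or some $u_i$ minus a complex squared mass. The value $u_1-\mu^2$ does not recur, because no boson couples to the pair (1,3). Since $u_1$, $u_4$ and the beam direction are independent variables, none of the other values vanishes identically on $u_1=\mu^2$. Analytic continuation around $u_1=\mu^2$ changes only the one logarithm. Hence in both relations (15) the residue of the integrand at $\xi=\mu^2/u_1$ vanishes, for all complex $v$ with $s_{56}=s$.

At this value of $\xi$ put $A=(1-\xi)u_4-\mu^2$. The residue of $f_0$ is $N/(u_1A)$. So $N$ vanishes on all collinear configurations with $s_{12}=\mu^2$. It follows that the residue of $\dot f_0$ has at most a simple pole at $A=0$.

On $s_{12}=\mu^2$, and counting $k$ as $O(\sqrt r)$, we now have
$$N=n\cdot k+O(r),\qquad s_{34}-\mu^2=A-2p_4\cdot k+O(r)$$
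for some vector $n(v)$. Let $\perp$ denote projection orthogonal to $\ell$ and $\hat p_1$. From $\langle k^\kappa k^\nu\rangle=\frac12k^2g_\perp^{\kappa\nu}$ we obtain
$${\rm Res}\,f_1=-\frac{\xi(1-\xi)}{u_1}\,\frac{n\cdot p_{4\perp}}{A^2}+O(1/A).$$
The double pole cannot cancel in (15). At $A=0$ we have $\xi\neq0,1$, so $n\cdot p_{4\perp}=0$ there.

Finally, on the given curve $k=O(\tau-1)$ and $r=O((\tau-1)^2)$. The vectors $\hat p_1,\ell,p_4$ are independent near $\tau=1$, since their Gram determinant there is proportional to $s_{123}s_{234}s_{14}$. Linear dependence of the four final momenta then makes $k$ parallel to $p_{4\perp}$. Hence $n\cdot k$, and with it $N$, is $O((\tau-1)^2)$. ∎

### Conditions from two leptons

In (5) take
$$z_2=\tau z_3,\qquad z_1=\rho^2z_4/\tau .\tag{16}$$
All four products $z_i\tilde z_i$ of the final particles are then equal. The off-diagonal entries of their momentum matrices have a common ratio, so the momenta are linearly dependent. At $\tau=1$ the neutrinos are parallel.

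Where $\tau=1$ meets $s_{124}=0$, equations (6) and (7) give
$$s_{123}=s,\qquad s_{234}=-s_{14}=\frac{\mu^2s}{s-\mu^2},\qquad s_{134}=\frac{s(s-2\mu^2)}{s-\mu^2}.$$
By (1), ${\rm Re}\,s_{14}<0$. Thus $s_{124}$ is the only denominator of $N$ which vanishes at this point.

Also $\bar G\neq0$ there. Its $W$ term is imaginary and non-zero. Its $Z$ term, present for $l=l'$, is a real multiple of $1/(s_{14}-\bar\mu_Z^2)$ and has a non-zero real part. Where $\tau=1$ meets $s_{134}=0$, the same statements hold with $1\leftrightarrow4$ and $2\leftrightarrow3$.

Lemma 1 therefore applies to generic curves (16), and $N$ has a double zero at $\tau=1$. So do the restrictions of $s_{124}N$ and $s_{134}N$ to the respective poles. On the first pole $X=\rho^2Y/\tau$ and on the second $Y=\rho^2X/\tau$. The prefactors in (10) and (11) are finite and non-zero at $\tau=1$, because $|\rho|\ne1$. We conclude that
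$$(X-\sigma Y)^2\ \text{divides}\ E,\qquad (Y-\sigma X)^2\ \text{divides}\ E',\tag{17}$$
with $\sigma=\rho^2$.

### Conditions from four jets

The jet momenta fix the ISR fractions. Vanishing in the window therefore means $R\equiv0$, and $N=0$ on all of (5). Eight assignments contribute: either pair may be the $W^+$, and either jet in each pair may be the quark. The sum over generations gives them a common factor.

First let 1 and 3 be the quarks. Write $C_h^+$ for the polynomial (8) when (34) is the $W^+$, and $C_h^-$ when it is the $W^-$. Jets 3 and 2 are both of up type in the first case and both of down type in the second. The two cases together give (10) and (11), with $\bar g_hC_h$ and $\bar g'_hC_h$ replaced by the same combination
$$U_h=\bar g_h^uC_h^++\bar g_h^dC_h^- ,\tag{18}$$
as far as the $W$ terms of $G$ and $G'$ are concerned.

Now multiply the residue of $N$ at $s_{124}=0$ by $(z_1-z_2)^2$ and let $z_2\to z_1$. By (6), $s_{14}$ and $s_{24}$ become infinite. All photon, $Z$ and gluon terms in $\bar G$ disappear, and the flavour independent $W$ term remains. The two orderings of jets 1 and 2 give equal contributions. Adding the assignments in which 3 is the antiquark, we find
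$$(z_1-\rho z_3)^2E+(z_1-Y)^2\tilde E=0$$
for some polynomial $\tilde E$ in $z_1$. Since $\rho z_3\ne Y$, the factor $(z_1-Y)^2$ divides $E$.

In the same way the pole $s_{134}=0$ gives, for $z_4\to z_3$,
$$(\rho z_3-z_1)^2E'+(z_3-z_1)^2\tilde E'=0 ,$$
so that $(z_3-z_1)^2$ divides $E'$. These are again the conditions (17), now with $\sigma=\rho$.

### Solution of the conditions

**Lemma 2.** *Let $a\ne b$, $ab\sigma\ne0$ and $\sigma^2\ne1$. Let $U,V$ be polynomials of degree at most two in each of $X,Y$. If*
$$(Y-b)^2U-(Y-a)^2V=(X-\sigma Y)^2\,t,\qquad (X-b)^2U-(X-a)^2V=(Y-\sigma X)^2\,t'$$
*with polynomials $t,t'$, then $U=V=0$.*

*Proof.* By counting degrees, $t=t(Y)$ and $t'=t'(X)$ are at most quadratic. Eliminating $V$ gives
$$(b-a)(Y-X)\,H\,U=(X-\sigma Y)^2(X-a)^2t(Y)-(Y-\sigma X)^2(Y-a)^2t'(X),\tag{19}$$
where $H=2XY-(a+b)(X+Y)+2ab$. Because $a\ne b$, the curve $H=0$ is the graph of a Möbius transformation, and $Y$ is a coordinate on it.

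The line $Y=\sigma X$ meets this curve at the two roots, counted with multiplicity, of
$$2\sigma X^2-(a+b)(1+\sigma)X+2ab=0 .$$
At these points $X-\sigma Y=(1-\sigma^2)X\ne0$. Also $X\ne a$, since otherwise $Y=a$ and $\sigma=1$. Restricting (19) to the curve shows that $t$ has four zeros, counted with multiplicity. Hence $t=0$, then $t'=0$, and (19) gives $U=0$. Finally $V=0$. ∎

For four jets the lemma gives $U_L=U_R=0$. This identity holds for all configurations on the $W$ poles, so we may interchange the pairs (12) and (34). That gives $\bar g_h^dC_h^++\bar g_h^uC_h^-=0$ as well. By (9),
$${\rm Im}(g_h^u\pm g_h^d)\propto\zeta_h^e(\zeta_L^u\pm\zeta_L^d)\ne0 ,$$
since $\zeta_L^u+\zeta_L^d=-s_w/(3c_w)$ and $\zeta_L^u-\zeta_L^d=c_w/s_w$. The two equations are independent and $B_h=0$.

For dileptons with $l,l'\ne e$, the couplings $g_h=g'_h$ are non-zero constants. The lemma, applied to $U=\bar g_LC_L$ and $V=\bar g_RC_R$, gives $B_h=0$ at once.

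There remain the final states with an electron or positron. On the respective poles (6) gives $s_{36}=T(Y)$ and $s_{25}=T(X)$, where
$$T(y)=\frac{s\,(y-a)(y-\rho^2b)}{(\rho^2-1)(b-a)\,y},\qquad T(a)=0,\quad T(b)=-s .$$
The problem is symmetric in $X$ and $Y$, so we may take $l'=e$. Then $\bar g_L=\Pi_1/\Pi$ with coprime polynomials in $Y$. The denominator $\Pi=Y(T(Y)-\bar\mu^2)$ is quadratic and non-zero at $a$ and $b$. Moreover $\Pi_1(a)\neq0$, because (1) implies
$$\left|\frac{\zeta_L^e\zeta_L^\nu}{s-\mu_Z^2}\right|<\frac1{2s_w^2|\mu^2|}.$$

Expand $C_L=\sum_{j=0}^2D_j(Y)(X-\sigma Y)^j$. By the first condition (17), the quartic $\Pi\,(Y-a)^2$ divides $D_0$ and $D_1$. As $D_1$ is at most cubic, it vanishes. Its $Y^3$ coefficient is $2\sigma$ times the $X^2Y^2$ coefficient of $C_L$. So $D_0$ is at most cubic too, and vanishes.

It follows that $C_h=\kappa_h(X-\sigma Y)^2$ for both $h$, with constants $\kappa_h$. The second condition (17), taken at $Y=\sigma X$, now reads
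$$\bar g'_L\,\kappa_L(X-b)^2=\bar g'_R\,\kappa_R(X-a)^2 .$$
Since $\bar g'_L$ is finite at $X=b$, we get $\kappa_R=0$. Since $\bar g'_L$ is not identically zero, $\kappa_L=0$ as well. This completes the proof of the theorem. ∎

### Consequences for a fit

*Uniqueness.* Suppose two hypotheses $\Delta_1,\Delta_2$ give distributions which differ by a factor $\kappa$. The difference $|M_0+\Delta_1|^2-\kappa|M_0+\Delta_2|^2$ has the form (12), with $c_0=1-\kappa$ and $\Delta=\Delta_1-\kappa\Delta_2$. Hence $\kappa=1$ and all 18 $W$-pair amplitudes agree. If there are no contact terms and the vertices are those of [4], all 14 complex couplings agree, by section 3.

The hypotheses must also have the same $M_W$ and $\Gamma_W$. Otherwise the second one could be counted as $R_b$, and we would have $c_0=1$.

*Linear observables.* In terms of the 28 real parameters $c_i$, either distribution reads
$$S=S_0+\sum_ic_iS_i+\sum_{i,j}c_ic_jS_{ij}.$$
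Choose cuts which make all terms integrable. By the theorem, $S_0,\dots,S_{28}$ are linearly independent modulo the span of the $S_{ij}$ and of any finite set of backgrounds $R_b$. Append a basis of that span and call the resulting list $S_\alpha$. Define
$$\varphi=\sum_\alpha|S_\alpha|,\qquad \mathcal G_{\alpha\alpha'}=\int\frac{S_\alpha S_{\alpha'}}{\varphi},\qquad O_i=\sum_\alpha(\mathcal G^{-1})_{i\alpha}\frac{S_\alpha}{\varphi}.$$
The $O_i$ are bounded functions of the observed momenta. They do not depend on the couplings, and $\int O_iS_\alpha=\delta_{i\alpha}$. Their event averages therefore satisfy
$$c_i=\frac{\langle O_i\rangle}{\langle O_0\rangle},\qquad i=1,\dots,28.\tag{20}$$
This is exact for couplings of any size, whatever the luminosity and the normalisation of those backgrounds.

*No flat directions.* A null vector of the Fisher information matrix would be a direction in which the derivative of $S$ is a multiple of $S$. The independence just stated excludes this at every parameter point.

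*The role of the background diagrams.* Keep only the three signal diagrams and switch off ISR. The amplitude with $h=R$ is then linear in one combination of the complete $\gamma WW$ and $ZWW$ vertices. Its overall phase can be rotated without changing the $h=L$ amplitude, and every unpolarised distribution stays the same. This is the finite form of the direction found in [5]. The theorem shows that with all diagrams this degeneracy is removed and no other one is left.

## 5 Conclusions

For four-fermion matrix elements of the type constructed in [1], the input couplings can always be recovered in principle. Two charged lepton momenta suffice, and so do four unlabelled jet momenta. This holds with ISR and unpolarised beams, at any one energy above 130 GeV. It covers all 28 triple gauge parameters, including the one which requires transverse polarisation in the on-shell analysis of [5], and more generally the complete $W$-pair amplitude.

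The theorem concerns tree-level distributions with SM fermion couplings and exactly measured visible momenta. It does not give the size of the statistical errors. Directions which are seen only through the background diagrams are expected to be weakly constrained, and polarisation and tagging remain valuable for precision. The errors can be evaluated with existing generators, and (20) provides a starting value for a likelihood fit which needs no linear approximation.

## References

[1] F.A. Berends and A.I. van Sighem, Nucl. Phys. B454 (1995) 467, hep-ph/9506391.

[2] F.A. Berends, R. Pittau and R. Kleiss, Nucl. Phys. B424 (1994) 308; B426 (1994) 344.

[3] C.G. Papadopoulos, Comput. Phys. Commun. 101 (1997) 183, hep-ph/9609320.

[4] K. Hagiwara, R.D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B282 (1987) 253.

[5] M. Diehl, O. Nachtmann and F. Nagel, Eur. Phys. J. C27 (2003) 375, hep-ph/0209229; C32 (2003) 17, hep-ph/0306247.

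[6] M. Diehl and O. Nachtmann, Z. Phys. C62 (1994) 397; Eur. Phys. J. C1 (1998) 177.

[7] P. Kalyniak, P. Madsen, N. Sinha and R. Sinha, hep-ph/9303316.

[8] F. Berends et al., *Report of the working group on the measurement of triple gauge boson couplings*, hep-ph/9709413.

[9] A. Subba and R.K. Singh, arXiv:2407.01322.

[10] O. Nachtmann and F. Nagel, hep-ph/0407224.

[11] T. Ai, Q. Bi, Y. He, Z. Li, J. Liu and X.-P. Wang, arXiv:2607.28346.

[12] R.G. Stuart, Phys. Lett. B262 (1991) 113; A. Aeppli, G.J. van Oldenborgh and D. Wyler, Nucl. Phys. B428 (1994) 126.

[13] L. Dixon and Y. Shadmi, Nucl. Phys. B423 (1994) 3.

[14] S. Catani and M.H. Seymour, Nucl. Phys. B485 (1997) 291.
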